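# The Istanbul Flower Auction Beats the Dutch and English Auctions: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hafalir, Kesten, Luo, Sherstyuk and Tao showed that when a good loses value during the sale according to a convex discount factor, the optimal Istanbul Flower Auction earns strictly more than both the Dutch and the English auction, and uses both of its phases. We give a short, self-contained proof. Its main step is to subtract the bidders' first-order conditions at two starting prices and integrate once. Nothing is differentiated with respect to the starting price. The argument also shows that an optimal starting price exists and bounds the gain over the Dutch auction from below.

## 1. Introduction

Cut flowers lose value while the auction clock runs, so the price at which the clock starts affects revenue. A Dutch auction opens at the top of the price range and an English auction at the bottom, and either clock may travel far before a sale. The Istanbul flower market opens in between and lets the bidders' first responses decide whether the price rises or falls.

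Hafalir, Kesten, Luo, Sherstyuk and Tao (2024), henceforth HKLST, model this format. Their main result, Proposition 2 of their paper, concerns convex time costs. It states that the auctioneer's best starting price leaves both directions possible and yields strictly more revenue than either standard auction.

Their proof computes the derivative of revenue in the starting price and signs it through five lemmas. This involves differentiating the bidding equation in the starting price and interchanging mixed partial derivatives. It also involves a crossing argument for bid functions, started from an Euler approximation at the lowest value, where the equation is singular.

In this paper, we prove the same result under the same assumptions by comparing two starting prices directly. The difference of the two first-order conditions is a linear equation for the extra time that a bidder waits. Its coefficient is a chord slope of the discount factor, and convexity makes that coefficient monotone. One integration then bounds the change in every Dutch bid from both sides (Lemma 2). The revenue comparison follows by weighing a first-order gain against a loss of smaller order (Proposition 1).

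Section 2 discusses earlier work, Section 3 sets out the model, Section 4 presents the revenue comparison, and Section 5 concludes. The proofs are collected in the Appendix.

## 2. Literature Review

Without time costs, the starting price has no effect on revenue, by the equivalence theorem of Myerson (1981) and Riley and Samuelson (1981). We borrow two standard tools from that theory: the envelope identity for a bidder's payoff and the first-price bid function (see Krishna, 2010). The few facts we need about them are derived below.

Several studies let the duration of the sale matter. Carare and Rothkopf (2005) and Katok and Kwasnica (2008) examine slow Dutch clocks. Hafalir, Kesten, Sherstyuk and Tao (2023) analyze a related hybrid used in the Honolulu and Sydney fish markets. Pitz and Ferraz (2026) compare descending clocks with posted prices when waiting costs affect entry.

The closest work is HKLST, which contains the only earlier proof of the theorem that we know of. The model and the theorem are theirs. So is the plan of improving separately on the English auction and on each purely descending auction. Our Lemma 1 is their description of the cutoff, reproved more briefly from the same deviation and indifference condition. Our contribution is the finite comparisons in Lemmas 2 and 3, which replace their other four lemmas and their formula for the derivative of revenue. We use none of their results without proof.

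## 3. Model

### 3.1 Rules of the Auction

One item is offered to $n\ge 2$ bidders. The auctioneer names a starting price $s\in[0,1]$, and each bidder either bids at $s$ or waits.

1. If everyone waits, the price falls until some bidder accepts it (the *Dutch phase*).
2. Otherwise, the price rises until only one of the opening bidders remains (the *English phase*). A lone opening bidder pays $s$.

The clock moves at unit speed, so a sale at price $P$ takes time $t=|P-s|$.

### 3.2 Values and Time Costs

Values are private and independent, with a strictly increasing distribution function $F$ on $[0,1]$ that has a continuous density. A winner with value $v$ receives $c(t)v-P$, losers receive zero, and the auctioneer receives $P$. We maintain the hypotheses of HKLST's theorem on $c$ throughout.

**Assumption 1.** *The discount factor $c$ is differentiable and convex on $[0,1]$, with $c(0)=1$ and $-1<c'<0$.*

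Set $\kappa=-c'(1)>0$ and $\gamma=1+c'(0)>0$. Then

$$
\kappa\le -c'\le 1-\gamma \qquad\text{and}\qquad c\ge\gamma . \tag{1}
$$

Let $G=F^{n-1}$ and $g=G'$. Let $V$ and $X$ be the highest and second-highest of the $n$ values, so that $X$ has density $n(1-F)g$. Our yardstick is the first-price bid without time costs,

$$
\beta(v)=\mathbb E[X\mid V=v]=\frac1{G(v)}\int_0^v x\,dG(x)=v-\frac1{G(v)}\int_0^v G(x)\,dx ,
$$

with $\beta(0)=0$. It is continuous and strictly increasing, and differentiation gives $G\beta'=g\,(v-\beta)$.

### 3.3 Equilibrium Behavior

Like HKLST, we take as given, for each $s$, a symmetric equilibrium in increasing strategies of the following form.[^1]

- There is a cutoff $p(s)\in[s,1]$. Higher values bid at the opening and lower values wait. If $p(s)<1$, the cutoff type is indifferent.
- A waiting bidder accepts the price $b(v,s)\in[0,s]$. The function $b(\cdot,s)$ is continuous on $[0,p(s)]$, with $b(0,s)=0$. It is strictly increasing and, in the interior, differentiable, except that a top interval of waiting types might all bid $s$. Ties are broken uniformly.
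- An opening bidder leaves at the price $m(v,s)$ where her surplus vanishes:

$$
m(v,s)=v\,c\big(m(v,s)-s\big). \tag{2}
$$

For $v\ge s$, equation (2) has a unique solution. It lies in $[s,v]$ and increases with $v$.

[^1]: These assumptions explain why we take $F$ to be strictly increasing. At $s=1$, the first-order condition would force the bid to be constant on any interval of positive $G$ where $F$ is constant, and HKLST's form of that condition divides by $G$.

Write $t_s(v)=s-b(v,s)$ for the time that type $v$ waits in the Dutch phase.

**Lemma 1.** *No interval of waiting types bids $s$. If $p(s)<1$, then $t_s(p(s))=0$.*

Thus $b(\cdot,s)$ is strictly increasing on all of $[0,p(s)]$. In particular $p(0)=0$, while $p(1)=1$ because $p(s)\ge s$.

A type $v\in(0,p(s))$ maximizes $G(z)\,[v\,c(t_s(z))-b(z,s)]$ at $z=v$. With primes denoting derivatives in $v$, her first-order condition is

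$$
\big(G\,b(\cdot,s)\big)'=v\,\big(G\,c(t_s)\big)' . \tag{3}
$$

This is HKLST's equation (1), left in product form.

### 3.4 Dutch and English Auctions

Almost surely, the sale price is

$$
P_s=\begin{cases}
b(V,s) & \text{if } V<p(s),\\
s & \text{if } X<p(s)\le V,\\
m(X,s) & \text{if } p(s)\le X.
\end{cases} \tag{4}
$$

The auctioneer's expected utility is $R(s)=\mathbb E[P_s]$, which HKLST denote by $EU_A^F(s)$. The English auction yields $R(0)$ and the Dutch auction yields $R(1)$. The auction is *non-trivial* if both phases occur with positive probability, that is, if $0<p(s)<1$.

### 3.5 An Illustrative Example

Let $c(t)=1-\mu t$ with $0<\mu<1$. Then (3) reads $(1-\mu v)(Gb)'=(1-\mu s)\,vg$, so

$$
b(v,s)=\frac{1-\mu s}{G(v)}\int_0^v\frac{x}{1-\mu x}\,dG(x).
$$

Lowering the starting price by $\delta$ therefore raises the bid of a type $v$ who still waits by at least $\mu\,\beta(v)\,\delta$. The next section shows that this bound holds for every convex $c$, with $\kappa$ in place of $\mu$.

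## 4. Revenue Analysis

### 4.1 Comparing two starting prices

The first comparison says that bids in either phase rise, at a definite rate, when the clock starts closer to them.

**Lemma 2.** *Let $0\le r<s\le1$ and $\delta=s-r$.*

*(a) We have $p(r)\le p(s)$, and for every $v\in[0,p(r)]$,*

$$
\kappa\,\beta(v)\,\delta\;\le\; b(v,r)-b(v,s)\;\le\;\frac{\delta}{\gamma}-\delta .
$$

*(b) For every $x\in[s,1]$,*

$$
\frac{\kappa x\delta}{2}\;\le\; m(x,s)-m(x,r)\;\le\;\delta .
$$

The second says that few bidders switch phases when the starting price moves a little.

**Lemma 3.** *For $0\le r<s\le 1$,*

$$
0\le\beta(p(s))-\beta(p(r))\le\frac{s-r}{\gamma^2}.
$$

*Hence $p$ is continuous, and there is $\tilde s\in(0,1)$ such that $p(s)=1$ exactly when $s\ge\tilde s$.*

The non-trivial starting prices are therefore those in $(0,\tilde s)$.

### 4.2 Superiority of the optimal starting price

We can now state HKLST's theorem, with the existence of an optimum and a margin over the Dutch auction added.

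**Proposition 1.** *Under Assumption 1, $R$ attains its maximum on $[0,1]$. Every maximizer $s^*$ lies in $(0,\tilde s)$, so the optimal auction is non-trivial. Moreover,*

$$
R(s^*)>R(0)\qquad\text{and}\qquad R(s^*)>R(1)+\kappa\,(1-\tilde s)\,\mathbb E[X]>R(1).
$$

The intuition is the same at both ends. Start from a trivial auction and move the starting price by $\delta$, upward from $0$ or downward from some $s\ge\tilde s$. By Lemma 2, the sales that stay in the same phase contribute an expected gain of order $\delta$. By Lemma 3, the remaining sales cost only $o(\delta)$ in expectation.

## 5. Conclusion

The revenue advantage of the Istanbul Flower Auction follows from comparing equilibrium bids at two starting prices. Beyond supplying the constants in (1), convexity enters the proof once: it makes a given extra delay at least as costly, per unit of value, for bidders who buy earlier. We have not addressed HKLST's further results on bidder utility, welfare and duration.

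## Appendix: Proofs

**Proof of Lemma 1.** Write $p=p(s)$, and suppose that an interval of waiting types bids $s$. They win with positive probability at price $s$, so their values are at least $s$. Take one with $v>s$. She earns $v-s$ with probability less than $G(p)$, since she loses some ties. By bidding at the opening, and leaving at once if anyone else also bids, she would earn $v-s$ with probability $G(p)$. This is a profitable deviation.

Now let $p<1$ and $t=t_s(p)$. If $p=0$, then $s=0$ and $t=0$. Otherwise, indifference of type $p$ gives $G(p)[p\,c(t)-s+t]=G(p)(p-s)$, that is, $p\,c(t)+t=p$. The left side equals $p$ at $t=0$ and is strictly increasing in $t$, because $c'>-1$. Hence $t=0$. $\square$

**Proof of Lemma 2.** (a) Let $\bar p=\min\{p(r),p(s)\}$. On $[0,\bar p]$, define the extra waiting time

$$
\tau=t_s-t_r=\delta+b(\cdot,r)-b(\cdot,s).
$$

The asserted bounds are equivalent to

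$$
(1+\kappa\beta)\,\delta\le\tau\le\delta/\gamma , \tag{5}
$$

which holds at $v=0$ because $\tau(0)=\delta$.

Let $w$ be the first zero of $\tau$, or $w=\bar p$ if there is none. On $(0,w)$, put

$$
y=G\tau>0,\qquad \theta=\frac{c(t_r)-c(t_s)}{t_s-t_r}\in[\kappa,\,1-\gamma].
$$

Here $-\theta$ is the slope of a chord of the convex function $c$. Both endpoints of the chord move left as $v$ grows, so $\theta'\ge0$, and therefore $(\theta y)'\ge\theta y'$.

Subtracting (3) at $s$ from (3) at $r$ gives

$$
y'=\delta g+v\,(\theta y)' . \tag{6}
$$

It follows that $(1-v\theta)\,y'\ge\delta g$. Thus $y'\ge\delta g$, and so $(\theta y)'\ge\kappa\delta g\ge0$. Inserting this in (6), and using $v\le1$ for the upper bound, we obtain

$$
(1+\kappa v)\,\delta g\;\le\; y'\;\le\;\delta g+(\theta y)' .
$$

Both $y$ and $\theta y$ tend to zero as $v\to0$. Integrating from $0$ and dividing by $G$ yields

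$$
(1+\kappa\beta)\,\delta\;\le\;\tau\;\le\;\delta+\theta\tau\;\le\;\delta+(1-\gamma)\tau .
$$

This proves (5) on $[0,w)$, and at $w$ by continuity. In particular $\tau(w)>0$, so $w=\bar p$.

Finally, $t_s(\bar p)\ge\tau(\bar p)>0$. If $p(s)<p(r)$, then $\bar p=p(s)<1$, and Lemma 1 would give $t_s(\bar p)=0$. Hence $p(r)\le p(s)$.

(b) Let $d=m(x,s)-m(x,r)$. By (2) and the mean value theorem, $d=a(\delta-d)$, where $a=-x\,c'(\xi)\in[\kappa x,1]$ for some $\xi\in[0,1]$. So $d=a\delta/(1+a)$, which lies in $[\kappa x\delta/2,\ \delta]$. $\square$

**Proof of Lemma 3.** Fix $s$. Write $b=b(\cdot,s)$, and let $u=v\,c(t_s)-b$ be the surplus of a winner in the Dutch phase. By (3), $(Gu)'=G\,c(t_s)\ge\gamma G$. Integrating from $0$ gives

$$
u(v)\ge\gamma\,(v-\beta(v))\qquad\text{on }[0,p(s)]. \tag{7}
$$

Expanding (3) gives $G b'\,(1+v\,c'(t_s))=gu$. Since $b'\ge 0$ and $c'<0$, we get $Gb'\ge gu\ge\gamma g\,(v-\beta)=\gamma G\beta'$. Thus $b'\ge\gamma\beta'$.

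Now take $r<s$, so that $p(r)\le p(s)$. If $p(r)=1$, the asserted inequalities are immediate. Otherwise $b(p(r),r)=r$ by Lemma 1, and Lemma 2(a) gives $b(p(r),s)\ge s-(s-r)/\gamma$. Therefore

$$
0\le\gamma\,[\beta(p(s))-\beta(p(r))]\le b(p(s),s)-b(p(r),s)\le s-b(p(r),s)\le\frac{s-r}{\gamma}.
$$

Since $\beta$ has a continuous inverse, $p$ is continuous. It is also nondecreasing, with $p(0)=0$ and $p(1)=1$. Hence $\{s:p(s)=1\}=[\tilde s,1]$ for some $\tilde s>0$. For $s<\tilde s$, Lemma 1 and (7) give $p(s)-s\ge\gamma\,[p(s)-\beta(p(s))]$. Letting $s\uparrow\tilde s$ shows that $1-\tilde s\ge\gamma\,(1-\beta(1))>0$. $\square$

**Proof of Proposition 1.** We write $\mathbb E[Z;A]$ for $\mathbb E[Z\mathbf 1_A]$.

**Step 1: a maximizer exists.** Fix $s_0$. Almost surely, neither $V$ nor $X$ equals $p(s_0)$. By continuity of $p$, a single line of (4) then applies for all $s$ near $s_0$, and that line is continuous in $s$ by Lemma 2. Since $0\le P_s\le1$, bounded convergence shows that $R$ is continuous. It therefore attains its maximum.

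**Step 2: $s=0$ is not optimal.** Let $s>0$ and $p=p(s)$. If $X\ge p$, Lemma 2(b) gives $P_s-P_0\ge\kappa Xs/2$. If $X<p$, then $P_s-P_0\ge-m(X,0)\ge-X$. By Lemma 3 with $r=0$,

$$
\mathbb E[X;\,X<p]\le n\int_0^p x\,dG(x)=nG(p)\beta(p)\le\frac{nG(p)\,s}{\gamma^2}.
$$

Consequently,

$$
\frac{R(s)-R(0)}{s}\;\ge\;\frac\kappa2\,\mathbb E[X;\,X\ge p(s)]-\frac{n\,G(p(s))}{\gamma^2}.
$$

As $s\downarrow0$, we have $p(s)\to0$, so the right side tends to $\kappa\,\mathbb E[X]/2>0$.

**Step 3: no $s\ge\tilde s$ is optimal.** Here $p(s)=1$, so $P_s=b(V,s)\le s$ almost surely. Let $r<s$. If $V<p(r)$, Lemma 2(a) gives $P_r-P_s\ge\kappa\beta(V)(s-r)$. If $V\ge p(r)$, then $P_r\ge r$, so $P_r-P_s\ge-(s-r)$. Consequently,

$$
\frac{R(r)-R(s)}{s-r}\;\ge\;\kappa\,\mathbb E[\beta(V);\,V<p(r)]-\Pr\big(V\ge p(r)\big). \tag{8}
$$

As $r\uparrow s$, we have $p(r)\to1$, so the right side tends to $\kappa\,\mathbb E[\beta(V)]=\kappa\,\mathbb E[X]>0$.

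By Steps 2 and 3, every maximizer $s^*$ lies in $(0,\tilde s)$ and satisfies $R(s^*)>R(0)$ and $R(s^*)>R(\tilde s)$. Taking $r=\tilde s$ and $s=1$ in (8) gives $R(\tilde s)\ge R(1)+\kappa(1-\tilde s)\,\mathbb E[X]$, which completes the proof. $\square$
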